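\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\eT}{\mathsf T}
\newcommand{\eB}{\mathsf B}
\newcommand{\eL}{\mathsf L}
\newcommand{\eR}{\mathsf R}

\title{Rigidity of plat diagrams with two crossings in each twist region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the links given by $2$-highly twisted plats of width at least four and odd height at least three. Two such plats give the same link exactly when they differ by rotations and by one explicit move at the corners. We also show that $3$-highly twisted plats of width at least three and odd height at least three are unique up to rotation, as conjectured by Lazarovich, Moriah, Pinsky and Purcell. None of the bounds in either statement can be lowered.
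\end{abstract}

\maketitle

\section{Introduction}

There are few classes of diagrams for which one can see directly whether two members give the same link. The classical ones are the $4$-plats, treated by Schubert \cite{Sch}, and the alternating diagrams, treated by Menasco and Thistlethwaite \cite{MT}.

For wider plats, Johnson and Moriah conjectured uniqueness when the plat is $3$-highly twisted and its height is large compared with its width \cite{JM}; this tall case is the subject of the preprint \cite{MP}. Lazarovich, Moriah, Pinsky and Purcell then showed that $4$-highly twisted plats of width at least $4$ and any odd height at least $3$ are unique up to rotation \cite[Theorem~1.1]{LMPP}. They conjectured that both fours can be replaced by threes \cite[Conjecture~1.2]{LMPP}, and suggested that still fewer crossings might suffice away from the outermost twist regions.

We prove the conjecture. In width at least $4$ we go further, and allow two crossings in every twist region, the outermost ones included. Exactly one new equivalence then appears. It is the \emph{corner move}, which changes a pair of coefficients $(2,b)$ at a corner of the plat into $(-2,b-1)$, or conversely.

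\begin{theorem}\label{main}
Let $K$ and $K'$ be plats of odd height at least $3$. Suppose that each is either $2$-highly twisted of width at least $4$, or $3$-highly twisted of width $3$. Then $K$ and $K'$ represent the same link if and only if they are related by rotations about the vertical and horizontal axes and by corner moves.
\end{theorem}

Links are unoriented and are considered up to ambient isotopy. The widths and heights of $K$ and $K'$ are not assumed to agree. No corner move applies to a $3$-highly twisted plat, so the conjecture follows.

\begin{corollary}\label{conj}
Two $3$-highly twisted plats of width at least $3$ and odd height at least $3$ represent the same link if and only if they agree up to rotation.
\end{corollary}

Example~\ref{sharp} shows that each numerical bound in these two statements is best possible. In particular, $2$-highly twisted plats of width $3$ admit a further move. We do not classify those plats, and we do not treat the even plats of \cite{LMPP}.

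The overall strategy is that of \cite{LMPP}. One characterises the vertical spheres of Finkelstein--Moriah \cite{FM} and Wu \cite{Wu} by their number of punctures, and then compares the regions between consecutive spheres. The normal position we use comes from \cite{Men,LMP}. The main new ingredient is the Euler characteristic estimate. In \cite{LMPP} a sheet of surface passing through a twist region with $k$ crossings contributes $k-2$, which is of no use when $k=2$. We instead measure how curves turn relative to the horizontal direction, and such a sheet then contributes $k-1$.

\subsection{Organisation}
Section~\ref{s:plats} fixes notation and gives the examples. Section~\ref{s:vert} studies vertical spheres in the double branched cover. Section~\ref{s:normal} associates a graph to an essential sphere, and Section~\ref{s:count} contains the estimate. The middle columns of the plat are recovered in Section~\ref{s:coll}, and the outer ones in Section~\ref{s:ends}. Section~\ref{s:proof} finishes the proof.

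\section{Highly twisted plat projections}\label{s:plats}

A \emph{plat} of width $m$ and odd height $n$ is obtained from the $2m$-strand braid
\[
\prod_{i=1}^{n}\ \prod_{\substack{1\le j\le 2m-1\\ i+j\text{ odd}}}\sigma_j^{a_{i,j}},
\]
drawn downwards, by joining strands $2l-1$ and $2l$ at the top and at the bottom, for each $l$. The factor $\sigma_j^{a_{i,j}}$ lies in a ball, the \emph{box} $(i,j)$ in \emph{row} $i$ and \emph{column} $j$. Our indexing and signs differ from those of \cite{LMPP}. The plat is \emph{$C$-highly twisted} if all $|a_{i,j}|\ge C$.

The two rotations replace $a_{i,j}$ by $a_{i,2m-j}$ and by $a_{n+1-i,j}$. The boxes $(1,2)$ and $(2,1)$ together form a rational tangle, which is determined by the fraction $a_{2,1}-1/a_{1,2}$. Since $b-\hf=(b-1)+\hf$, the change
\[
(a_{1,2},a_{2,1})=(2,b)\ \longleftrightarrow\ (-2,b-1)
\]
preserves the link. This change and its three rotated copies are the \emph{corner moves}.

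\begin{example}\label{sharp}
Corner moves show that Corollary~\ref{conj} fails for $2$-highly twisted plats. In height $1$ the link is a connected sum whose summands can be reordered. In width $2$ only the sums $a_{i,1}+a_{i,3}$ matter in the even rows.

For the remaining bounds, recall that the link depends only on the image of the braid in the mapping class group of the $2m$-punctured sphere. A block of $4m$ rows with all coefficients $1$ is a full twist, and so can be inserted freely. Thus $1$-highly twisted plats of different heights can give the same link. When $m=3$, the full twists on the first three and on the last three strands have the same image, so $\sigma_1\sigma_2^2\sigma_1\sigma_2^2=\sigma_5\sigma_4^2\sigma_5\sigma_4^2$. Hence
\[
\sigma_2^{2}\sigma_4^{-2}=(\sigma_1^{-1}\sigma_5)\,\sigma_2^{-2}\sigma_4^{2}\,(\sigma_1^{-1}\sigma_5).
\]
Applying this to the middle row of a plat of height $5$, whose other coefficients are large and far apart, shows that Theorem~\ref{main} fails for $2$-highly twisted plats of width $3$.
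\end{example}

From now on all plats satisfy the hypotheses of Theorem~\ref{main}.

Place the box $(i,j)$ at the point $(x,y)=(j,i)$ of the projection sphere $P$, with $y$ increasing downwards. The arcs of $K$ outside the boxes are \emph{edges}. Those on the unbounded region are \emph{rim edges}. Each of the others, the \emph{inner edges}, joins rows $i$ and $i+1$ for some $i$, and is said to lie on \emph{level} $i+\hf$.

The bounded regions of $P$ outside the boxes are the \emph{faces} $F(i,j)$, where $1\le i\le n$, $1\le j\le 2m-1$ and $i+j$ is even. The \emph{sides} of $F(i,j)$ are alternately edges and arcs on the boxes $(i,j\pm1)$ and $(i\pm1,j)$. Where some of these four boxes do not exist, the face has one rim edge in their place.

\section{Vertical spheres}\label{s:vert}

Let $Y$ be the double cover of $S^3$ branched over $K$. A tilde denotes a preimage in $Y$.

\begin{definition}
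A sphere $S$ transverse to $K$ is \emph{essential} if it has at least four punctures and $\widetilde S$ is $\pi_1$-injective in $Y$.
\end{definition}

A simple loop on $S$ with at least two punctures on each side lifts to essential loops of $\widetilde S$. So an essential sphere has the following property.
\begin{itemize}
\item[$(*)$] A simple loop on $S$ which is trivial, or homotopic to a meridian, in $S^3\smallsetminus K$ bounds a disk in $S$ with at most one puncture.
\end{itemize}

Take a sequence $j_1,\dots,j_n$ with $i+j_i$ even, $2\le j_i\le 2m-2$ and $|j_{i+1}-j_i|=1$. Draw a curve which descends through the faces $F(i,j_i)$ and closes up in the unbounded region. Capping it on both sides of $P$ gives a \emph{vertical sphere}. It has punctures $q_0,\dots,q_n$, and contains the \emph{standard arcs} $\alpha_i\subset F(i,j_i)$ from $q_{i-1}$ to $q_i$. We use these arcs to identify all vertical spheres with one punctured sphere $V$.

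The leftmost vertical sphere $V_L$ cuts off a ball $B_L$ containing columns $1$ and $2$. Define $V_R$ and $B_R$ symmetrically. A \emph{slab} is the region between two vertical spheres which have exactly one box between them.

The cover $Z$ of a slab, of $B_L$ or of $B_R$ is a product $\Sigma\times I$ with solid tori attached along $\partial\Sigma\times I$. To see this for a slab whose box is in row $i$, let $\Sigma$ be $\widetilde V$ cut along the curve $\tilde\alpha_i$. The box lifts to a solid torus. In $B_L$, regard the box $(i,2)$ as attached to $V_L$ along a neighbourhood of $\alpha_i$. Remove these boxes and untwist the boxes of column $1$. What is left is a ball with $(n+1)/2$ unknotted strands around a polygonal face. Its cover is $\Sigma\times I$, where $\Sigma$ is a sphere with $(n+1)/2$ holes.

In each case, the attaching annuli on the solid torus of a box with coefficient $a$ in row $i$ are parallel to $\tilde\alpha_i$ and wind $|a|$ times. So $\tilde\alpha_i$ is an $|a|$-th power in $\pi_1Z$.

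\begin{lemma}\label{roots}
The manifold $Z$ is irreducible and has $\pi_1$-injective boundary. Suppose an essential simple closed curve $\gamma\subset\partial Z$ is a $k$-th power in $\pi_1Z$, where $k\ge2$ for a slab and $k\ge3$ for $B_L$ or $B_R$. Then $\gamma$ is isotopic in $\partial Z$ to one of the curves $\tilde\alpha_i$ just described.
\end{lemma}

\begin{proof}
The pieces of $Z$ are irreducible and the annuli are incompressible, so $Z$ is irreducible. Let $\mathcal T$ be the Bass--Serre tree of this splitting. A component $G$ of $\partial Z$ has an induced splitting, whose tree maps to $\mathcal T$. In the universal cover, each solid torus carries at least two attaching strips, and a boundary strip runs between two different ones. So the map of trees is locally injective, hence injective. As $\pi_1\Sigma$ injects, so does $\pi_1G$.

Write $\gamma=g^k$. A simple curve is not a proper power in $\pi_1G$, so none of $g,\dots,g^{k-1}$ lies in $\pi_1G$. Suppose that $\gamma$ has an axis in $\mathcal T$. Then $g$ preserves the axis, so $k$ different lifts of $G$ meet each lift of $\Sigma\times I$ along it. A lift of $\Sigma\times I$ meets at most two lifts of $G$, and for a slab only one. This is a contradiction.

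So $\gamma$ can be isotoped into $\Sigma\times\partial I$. If it were not peripheral there, it would fix a single vertex of $\mathcal T$, and $g$ would lie in $\pi_1\Sigma$. Hence it is peripheral.
\end{proof}

\begin{theorem}\label{ess}
The link $K$ is prime and non-split, and its vertical spheres are essential.
\end{theorem}

\begin{proof}
Each vertical sphere belongs to a family cutting $S^3$ into $B_L$, $B_R$ and slabs. By Lemma~\ref{roots} its preimage is $\pi_1$-injective and $Y$ is irreducible. A link with irreducible double branched cover is prime and non-split \cite{KT}.
\end{proof}

\section{Isotoping essential spheres}\label{s:normal}

A box with $k$ crossings contains a \emph{twist disk} separating its two strands. The boundary of this disk meets $P$ in $2k+2$ \emph{ends}. These are the \emph{polar ends} $\eT,\eB$ at the top and bottom of the box, and the \emph{side ends} $\eL_1,\dots,\eL_k$ and $\eR_1,\dots,\eR_k$ on its left and right, numbered downwards. Their cyclic order on the disk is
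\begin{equation}\label{cyc}
\eT,\ \eL_1,\ \eR_2,\ \eL_3,\ \dots,\ \eB,\ \dots,\ \eR_3,\ \eL_2,\ \eR_1 .
\end{equation}
Let $X$ be the union of the boxes and the closed faces, and let $Q$ be the ball complementary to a regular neighbourhood of $X$.

\begin{proposition}\label{normal}
A disjoint union of essential spheres can be isotoped into \emph{normal position}, meaning that it meets
\begin{enumerate}
\item each box in parallel twist disks;
\item each face in arcs, none of which joins a side to itself or to an adjacent side;
\item the ball $Q$ in disks.
\end{enumerate}
\end{proposition}

\begin{proof}
A box is a regular neighbourhood of an arc joining its two strands, and transversality to these arcs gives (1). Subject to (1), minimise first the number of twist disks and then the number of arcs and circles in the faces.

By $(*)$ and Theorem~\ref{ess}, a disk which has its boundary on one of the spheres, is otherwise disjoint from them, and meets $K$ at most once, is parallel to a disk in that sphere. Exchanging such disks removes circles in the faces and compressions inside $Q$. This gives (3).

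Consider an outermost arc violating (2).
\begin{itemize}
\item If it joins an edge to itself, a loop around its two punctures contradicts $(*)$.
\item If it joins a box to an adjacent edge, slide its puncture along the strand through the box. This removes a twist disk.
\item If it joins two different twist disks of one box, an isotopy across the bigon which it cuts off removes both.
\item If it joins a twist disk to itself, it closes up in that disk to a loop bounding a once-punctured disk. Exchanging disks removes the twist disk.
\end{itemize}
The last three cases contradict minimality.
\end{proof}

Let $S$ be one essential sphere in normal position. Its arcs in the faces form a graph $\Gamma\subset S$. The \emph{nodes} of $\Gamma$ are the punctures and the twist disks; we call the latter \emph{vertices}. A puncture has valence $2$ on an inner edge and valence $1$ on a rim edge. A vertex has one arc at each of its ends, except for the ends facing the unbounded region. Vertices in columns $1$ and $2m-1$ are \emph{wall vertices}, and the others are \emph{inner vertices}.

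By (3) the graph $\Gamma$ is connected. The boundaries of the disks of $S\cap Q$ are closed \emph{walks} in $\Gamma$. Together they run once along each side of each arc. They also pass once through each \emph{corner}, that is, each gap between consecutive arcs at a node.

A corner is \emph{outer} if it is at a rim puncture or contains an end facing the unbounded region. These are the places where a walk crosses the circle $P\cap\partial Q$. Hence
\begin{equation}\label{parity}
\text{every walk has an even number of outer corners.}
\end{equation}

\begin{lemma}\label{topo}
\begin{enumerate}
\item $\Gamma$ has a vertex in row $1$, or a puncture on the rim edge of a face $F(1,j)$ with $3\le j\le 2m-3$. The same holds for row $n$.
\item No arc in a face of column $1$ or $2m-1$ separates $\Gamma$ into two parts with at least two punctures each.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise every arc in a face of row $1$ is parallel to the top of a box in row $2$. The horizontal bridge sphere through row $1$ can then be chosen to miss $S$ near $X$, and hence also in $Q$. So $S$ lies in a trivial tangle. The cover of such a tangle has free fundamental group, so $S$ is not essential.

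(2) The two sides of a separating arc lie on the same walk. So a short path crossing the arc closes up, through a disk of $S\cap Q$, to a simple loop separating the two parts. This loop meets $X$ once, in a face with a rim edge, so it is homotopic to a meridian. This contradicts $(*)$.
\end{proof}

\section{Essential spheres and twist regions}\label{s:count}

\begin{theorem}\label{count}
An essential sphere $S$ in normal position has at least $n+1$ punctures. If it has exactly $n+1$, then it misses the boxes and is a vertical sphere.
\end{theorem}

Suppose first that $\Gamma$ has no vertex. By Lemma~\ref{topo}(1) it is a path from the top rim to the bottom rim, so it has at least $n+1$ punctures. If equality holds, it descends monotonically. It avoids the faces in columns $1$ and $2m-1$ by Lemma~\ref{topo}, and so $S$ is vertical.

For the rest of the section we assume that $\Gamma$ has a vertex, and we prove that $|S\cap K|>n+1$. If there are $D$ walks, then $\chi(S)=2$ gives
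\begin{equation}\label{euler}
|S\cap K|-4=\sum_{\text{vertices }v}(\operatorname{val}v-2)+\#\{\text{punctures on inner edges}\}-2D .
\end{equation}
Give each vertex the amount $\operatorname{val}v-2$, and each puncture on an inner edge the amount $1$. The nodes will make payments to the walks. By \eqref{euler} it is enough to arrange that
\begin{equation}\label{goal}
\text{each walk receives at least $2$, and the nodes keep at least $n-3$ in total,}
\end{equation}
with at least one of these inequalities strict. Note that $n-3$ is the number of \emph{middle levels} $\frac52,\frac72,\dots,n-\frac32$. Rules stated for the left or the top of the diagram apply symmetrically to the right or the bottom.

\subsection{Turning}
The amounts being fixed, delete every rim puncture, with its arc, unless that arc leads to a side end. This does not change $D$. The remaining rim punctures are joined to left side ends in column $2$ or to right side ends in column $2m-2$.

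A puncture which loses an arc becomes a \emph{tip}, of valence $1$. An inner vertex in row $2$ may lose the arc at $\eT$; the resulting corner between $\eL_1$ and $\eR_1$ is \emph{capped}. The corner between $\eL_1$ and $\eR_1$ at a vertex in row $1$ is \emph{open}. Capped corners and corners at tips count as outer, so \eqref{parity} still holds.

A vertex in row $i$ \emph{borders} the levels $i-\hf$ and $i+\hf$, and its ends $\eT$ and $\eB$ lie on these two levels. An arc is \emph{steep} if its endpoints are polar ends or punctures on two different levels, and \emph{flat} otherwise. In particular, arcs at side ends are flat.

Place each vertex at the position of its box, each puncture on an inner edge at the midpoint of that edge, and each rim puncture at $x=0$ or $x=2m$ in its row. Along a flat arc $|\Delta x|\ge|\Delta y|$, with equality only between two vertices. Along a steep arc $|\Delta y|\ge|\Delta x|$, with equality only between two punctures.

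We say that a walk runs \emph{east} or \emph{west} along a flat arc, and \emph{up} or \emph{down} along a steep arc. The \emph{turning} at a corner is $0$, $\hf$ or $1$ according as the directions before and after it are equal, perpendicular or opposite. A puncture of valence $2$ is \emph{straight} if its arcs are both flat or both steep, and then its two corners have turning $0$. Otherwise it is \emph{bent}, and its corners have turning $\hf$.

\begin{lemma}\label{turn}
Every walk has total turning at least $2$.
\end{lemma}

\begin{proof}
This is clear if the walk uses two opposite directions. If it does not, then by symmetry it runs only east and down. The function $x+y$ is then non-decreasing along it, hence constant. So its flat arcs join vertices and its steep arcs join punctures. Arcs of these two kinds cannot be consecutive. The walk therefore has a single direction, and cannot close up.
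\end{proof}

Two kinds of corners will not be paid for.

A \emph{bounce} is the corner at a rim puncture, or the outer corner next to a polar end of a wall vertex when the arc at that polar end is flat. In both cases the arc in question leads to a side end in column $2$ or $2m-2$. We say that the bounce is \emph{attached} to this side end and to its vertex.

A middle level is \emph{bare} if it has no straight puncture and no inner vertex borders it. Its \emph{gates} are the polar ends on it and the punctures on it which are joined to side ends. All these ends belong to wall vertices. Of the two rows next to a bare level, the odd one has no vertices, and its faces in columns $3$ and $2m-3$ have no rim edge. So each gate has a steep arc in the odd row, and two \emph{gate corners} of turning $\hf$.

\begin{lemma}\label{gates}
A path in $\Gamma$ can cross a bare level only at a gate. Every bare level has a gate which is a polar end.
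\end{lemma}

\begin{proof}
Follow a steep arc of the odd row to the level. If it does not end at a gate or a tip, it continues by a flat arc to a second puncture. That puncture is not straight, so it is a tip or leads back into the odd row by a steep arc. This proves the first claim. Since $\Gamma$ is connected, Lemma~\ref{topo}(1) now shows that there is a gate. Hence a wall vertex borders the level, and one of its polar ends is a gate.
\end{proof}

\subsection{Payments to the walks}
For each of its corners, a node pays the turning at that corner to the walk passing through it. There are two exceptions: a capped corner is paid $1$, and bounces and gate corners are paid nothing.

We read off from \eqref{cyc} what remains. At an inner vertex with $k$ crossings, corners between two side ends have turning $0$, and the two corners at a polar end have total turning $1$. So the vertex keeps $2(k-1)$, also when it has an open or capped corner. We assign $k-1$ to each level it borders. A straight puncture keeps $1$.

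A wall vertex starts with $k$. It pays $1$ for each of its $k-2$ corners between side ends, and $1$ for each polar end which is not a gate. Thus wall vertices, bent punctures, tips and rim punctures keep nothing, except for $1$ at each gate.

A \emph{hairpin} is a side of an arc which runs from a corner at a polar gate to a corner at a puncture gate on the same level. Each puncture gate lies on at most one hairpin, and it pays its $1$ to that hairpin. By Lemma~\ref{gates}, \emph{every bare level still keeps at least $1$.}

Start at a bounce, or at a corner of a polar gate, and follow the walk forwards or backwards along a flat arc until it next turns. The resulting path is an \emph{arm}. A bounce has two arms, and a corner of a polar gate has one. Arms starting on the left run east. Put
\[
c=\min(m,4).
\]
A left arm is \emph{long} if it passes through a node with $x\ge c$ without turning, or reaches a vertex with $x>c$. Otherwise it is \emph{short}, and then it ends at $x\le c+\hf$. A path which runs without turning from a bounce or polar gate on the left to one on the right counts as two long arms, one from each end.

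\begin{lemma}\label{stretch}
Suppose that each long arm receives an extra $\hf$. Then the following parts of a walk receive at least $1$:
\begin{enumerate}
\item a part between consecutive gate corners whose steep arcs are traversed in opposite directions;
\item a part between consecutive bounces, in a walk without gate corners.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) the part begins and ends with flat arcs. So either it turns by at least $1$, or it runs from one side of the diagram to the other and counts as two long arms.

In (1) the two gates are on the same level, by Lemma~\ref{gates}. Suppose the part begins and ends with steep arcs. If it has no bounce, it turns by at least $1$. Otherwise it turns by at least $\hf$ before its first bounce, and again after its last.

Suppose instead that it begins and ends with flat arcs. We are done if it is a hairpin, contains a steep arc, or reverses direction other than at a bounce. Otherwise its bounces cut it into runs without turning. A walk turns at every corner of a wall vertex, so a run ending at a puncture gate is a single arc. Any other run counts as two long arms. If there were no run of the second kind, the part would consist of two arcs from puncture gates meeting at a bounce. This is impossible, because one arc of a bounce leads to an inner vertex.
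\end{proof}

A walk with a gate corner has at least two parts of type (1), and a walk with no gate corner and at least two bounces has at least two parts of type (2). A walk with neither is covered by Lemma~\ref{turn}. The walks still to be dealt with have no gate corner, have exactly one bounce, and have so far received less than $2$ at their corners. We call them \emph{exceptional}.

\begin{lemma}\label{exc}
An exceptional walk with its bounce on the left satisfies one of the following.
\begin{enumerate}
\item[(i)] Both arms of the bounce are long.
\item[(ii)] One arm is long, and the walk passes through a puncture with two steep arcs, on a level whose odd row contains a vertex.
\item[(iii)] The walk has an open corner in column $2$, at the vertex to which the bounce is attached.
\item[(iv)] $m\ge4$, and both arms end at a tip with $x=\frac92$ on level $\frac32$ or $n-\hf$.
\end{enumerate}
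\end{lemma}

\begin{proof}
The walk has no capped corner, and away from the bounce it turns by exactly $1$. So it runs east along one arm, then along $t\ge0$ steep arcs in a single direction, and then west along the other arm.

If $t\ge2$, two consecutive steep arcs meet at a puncture. The walk crosses the odd row next to this puncture by a steep arc, and crosses back using only flat arcs, which requires a vertex in that row. So if $t\ge2$ and some arm is long, (ii) holds. If $t=1$ and the steep arc lies in a face of column $j$, then each arm ends at $x=j-\hf$, or arrives by a side end at a vertex with $x=j$.

By \eqref{parity} there is a second outer corner. In view of the directions just described, it is not at a left wall vertex. Three cases remain.

\emph{It is at a right wall vertex.} Then one arm is long and ends at $x=2m-1$. If $t\le1$, the other ends at $x\ge 2m-\frac32>c+\hf$, and so is long too.

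\emph{It is open.} If it is in column $2$, it is next to a side end joined to a polar end of a wall vertex, and (iii) holds. Otherwise it has $x\ge4$, and the arm through it is long. This arm goes on to a polar end with $x\ge5$ or to a node with $x\ge\frac{11}2$. If $t\le1$, the other arm therefore ends at $x\ge5$ and is long.

\emph{It is at a tip.} Then $t=0$ and both arms end at the tip. The deleted arc lay in the face to the right of the tip, which has a rim edge and so is in an odd column. Unless (i) holds, the tip is at $x=\frac52$, or is as in (iv). In the former case the walk would use two different corners of a left wall vertex, which is impossible.
\end{proof}

Consequently every walk receives at least $2$ once the following \emph{extra payments} are made:
\begin{itemize}
\item $\hf$ to each long arm;
\item $\hf$ to a walk of type (ii), from the puncture named there;
\item $1$ to a walk of type (iii), from the vertex named there;
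\item a total of $1$ to a walk of type (iv).
\end{itemize}
A puncture is passed twice, so it can afford the payments of type (ii).

\begin{proposition}\label{pay}
The extra payments can be made so that the nodes keep at least $n-3$. They keep more than $n-3$ in each of the following cases:
\begin{enumerate}
\item[(a)] there is a vertex in one of the rows $1$, $2$, $n-1$, $n$;
\item[(b)] some puncture gate lies on no hairpin;
\item[(c)] some box in column $2$ or $2m-2$ has two vertices, and a bounce with two short arms is attached to one of them.
\end{enumerate}
\end{proposition}

We use twice the observation that a wall vertex in row $2$ is joined by its end $\eT$ to a vertex in row $1$. Normal position allows no other arc at that end.

\begin{proof}[Proof for $m\ge4$]
An inner vertex has $k-1\ge k/2$ on each level it borders. Split this into a left half and a right half, each at least $\hf$. Each half can allot a \emph{share} of $\qt$ to each of the $k$ side ends on its side. So every side end has one share on each of two levels. Pay left arms by the following rules.
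\begin{enumerate}
\item[(A)] If a long arm passes through a puncture with $x<4$, the first such puncture pays $\hf$.
\item[(B)] If a long arm has an arc from column $2$ to column $4$, the four shares at the ends of this arc pay $\frac18$ each.
\item[(C)] An arm, long or not, which passes without turning through a vertex $v$ in column $3$ receives $\qt$ for the arc by which it arrives. If this arc comes from column $2$, it has exactly one side end; use the share of that end on the level bordered by both vertices. Otherwise the arc comes directly from a wall vertex. The arm then starts at a bounce, since $v$ borders no bare level. Use the share of its side end at $v$, on the level bordered by the vertex to which the bounce is attached.
\item[(D)] If the arm in (C) is long, it receives another $\qt$ for the arc by which it leaves $v$. If this arc goes to column $4$, use the share of its one side end on the level bordered by both vertices. If it goes to column $5$, take $\frac18$ from each share of its end at $v$. Otherwise it goes to a straight puncture with $x=\frac92$. If the next node is a puncture, the one at $x=\frac92$ pays. If the next node is a vertex, the two side ends joined to the puncture pay $\frac18$ each, from their shares on its level.
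\end{enumerate}

Every long arm receives $\hf$. No puncture pays more than $\hf$ per passage. Indeed, left and right arms could compete only when $m=4$, for a puncture at $x=\frac92$ or $\frac72$. A puncture at $x=\frac92$ pays right arms only if its right neighbour is a vertex, and left arms only if it is not.

No share is overdrawn either. An arc has two sides, which accounts for the payments of $\frac18$. On an arc from a side end to a polar end, only one side passes the polar end without turning. A wall vertex has at most one bounce at each polar end, which accounts for the last case of (C).

A left share of a vertex on a given level is used only if an inner vertex further to the left borders that level, and similarly for right shares. So if some inner vertex borders a level, that level keeps the left half of a leftmost such vertex and the right half of a rightmost one. These total at least $1$.

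Now take a middle level which is not bare and which no inner vertex borders. It has a straight puncture. Up to symmetry, the only payments on it are made under (A) by punctures at $x=\frac52$. An arm so paid next passes through a straight puncture at $x=\frac72$, which pays nothing. Hence every middle level keeps at least $1$.

It remains to pay for types (iii) and (iv). For this we change the rules on levels $\hf$ and $\frac32$, which are not middle levels. There are three changes.
\begin{itemize}
\item A payment under (C) from a left share of a vertex in box $(2,3)$ on level $\frac32$ is made instead by a vertex in box $(1,2)$. This is the vertex through which the arm passes, or to which its bounce is attached.
\item In the last case of (D), if the second vertex is in box $(1,2m-2)$, then $v$ pays the whole $\qt$.
\item For a walk of type (iv), consider the node before the tip. If it is a straight puncture, it pays $1$; no other walk passes through it. Otherwise it is a vertex in box $(2,3)$. The walk has received $\hf$ from (C), and this vertex pays another $\hf$ from level $\frac32$.
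\end{itemize}

On level $\frac32$, a vertex in box $(2,3)$ now pays at most $\hf$ for each right side end and nothing else. This is at most $k/2\le k-1$. A vertex in box $(1,2)$ pays at most $\hf$ for the bounce attached to each of its $k$ left side ends. This rises to $1$ for at most one bounce, of type (iii). It also pays at most $\qt$ to an arm entering at $\eB$. Its total is at most $k/2+\frac34<2(k-1)$.

In case (a), say that there is a vertex in row $1$ or $2$. A vertex in box $(1,2)$ or $(1,2m-2)$ keeps a positive amount, as just shown. Suppose there is none. A vertex in box $(2,3)$ then makes no payment of type (iv) at $\eR_1$, since such a walk would have a capped corner or come from box $(1,2)$. So it keeps a positive amount on level $\frac32$, as does a vertex in box $(2,2m-3)$. If these two boxes have no vertices either, then a leftmost inner vertex bordering level $\frac32$ keeps its left half.

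In case (b), a bare level keeps at least $2$. In case (c), if (a) fails, a middle level keeps the left halves of both vertices as well as a right half.
\end{proof}

\begin{proof}[Proof for $m=3$]
Now $k\ge3$ for every vertex, and type (iv) does not occur. Consider the first node reached by a long left arm. If it is a vertex in column $2$ or a puncture, it pays the $\hf$. If it is a vertex in column $3$, the arm starts at a bounce, and the vertex to which that bounce is attached pays.

Vertices in column $3$ pay nothing. A vertex in column $2$ pays at most $1$ for the bounce attached to each left side end, type (iii) included, and at most $\hf$ for an arm entering at each polar end. Its total is at most $k+1\le2(k-1)$.

The middle levels form pairs $i\pm\hf$, with $i$ odd and $3\le i\le n-2$. We show that each pair keeps at least $2$. This is clear if a vertex in column $3$ borders one of the two levels. Suppose that none does. Then a vertex in row $i$ pays only for arms which pass through it without turning. It has at most $2k$ corners of turning $0$, so it keeps at least $k-2\ge1$. We are therefore done if row $i$ has two vertices.

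Suppose that box $(i,4)$ has no vertex. We claim that a straight puncture at $x=\frac72$ on one of the two levels pays at most $\hf$. An arm which it pays starts at a corner between a side end and a polar end of a right wall vertex. The polar end on the level of the puncture has a steep arc and is not a gate, so no arm starts next to it. The other polar end is next to the given side end in at most one corner. This proves the claim for payments to arms, which are the only payments made by a puncture with flat arcs.

Now let row $i$ have exactly one vertex, say in column $2$. Each long arm through it goes on to a straight puncture at $x=\frac72$. If there are $u\le k$ such punctures, the pair keeps at least $2(k-1)-u+u/2>2$.

Finally let row $i$ have no vertex, so that there are no payments of type (ii) on these levels. Each level is bare or has a straight puncture. If a puncture pays an arm, that arm passes through straight punctures at $x=\frac52$ and $x=\frac72$. By the claim and its mirror image, each of these keeps $\hf$. So both levels keep $1$.

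For (a), a vertex in row $1$ pays at most $k+\hf<2(k-1)$, and a vertex in box $(2,3)$ keeps its amount on level $\frac32$. In case (b), a bare level keeps $2$ and the other level of its pair keeps at least $1$. In case (c), if (a) fails, the vertex pays nothing for the given bounce. It keeps at least $1$, and at least $2$ if no vertex in column $3$ borders the pair. In the latter case the second vertex keeps $1$ as well. Either way the pair keeps more than $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We have established \eqref{goal}. Suppose that equality holds throughout. By Proposition~\ref{pay}(a) there are no vertices in rows $1$, $2$, $n-1$, $n$. By Lemma~\ref{topo}(1) there are then tips on levels $\frac32$ and $n-\hf$.

Follow $\Gamma$ from the upper tip to the first vertex $z$. This path crosses row $2$, so it has a steep arc. Let $g$ be the end, nearer to $z$, of its last steep arc. Thus $g$ is a bent puncture or a polar end of $z$. By Lemma~\ref{topo}(2), it is not a polar end of a wall vertex. One walk $\Delta$ runs along both sides of the path.

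Suppose that $g$ is a gate. By Proposition~\ref{pay}(b) it lies on a hairpin. So $\Delta$ has at least three gate corners on this level, and therefore crosses the level at least four times. By Lemma~\ref{stretch} it receives at least $4$, a contradiction.

So $g$ is not a gate, and $\Delta$ receives $2$ from the tip and the two corners at $g$ alone. It therefore receives nothing else. By Lemma~\ref{stretch} it has no gate corner and at most one bounce. The rest of $\Delta$ leaves $g$ and returns to it, so it must turn somewhere. Hence $\Delta$ has exactly one bounce, say on the left, and the two arms of this bounce are short and end at $g$.

Both arms run east, whereas one of the two corners at a polar end of an inner vertex involves a right side end. So $g$ is a puncture, and both arms pass through $z$ without turning and leave by the same side end. The vertex $z$ is in column $2$, because the arms are short and receive nothing under (C).

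By \eqref{cyc}, the two arms enter $z$ at different ends. So the bounce is at a wall vertex, say between $\eT$ and $\eR_2$, and the arc at $\eR_2$ goes to the end $\eB$ of $z$. The arc at $\eR_1$ lies above it in the same face. By normal position, it goes to a second vertex in the box of $z$. This contradicts Proposition~\ref{pay}(c).
\end{proof}

\section{Collections of vertical spheres}\label{s:coll}

Let $\varphi\colon(S^3,K')\to(S^3,K)$ be an orientation-preserving homeomorphism. Primes refer to $K'$. A \emph{maximal collection} is a family of disjoint vertical spheres from $V_L$ to $V_R$ in which consecutive members bound slabs.

\begin{proposition}\label{chain}
We have $n=n'$ and $m=m'$. Given a maximal collection for $K'$, after an isotopy of $\varphi$ and possibly a rotation of $K$ about the vertical axis, its image is a maximal collection for $K$, in the same order.
\end{proposition}

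\begin{proof}
By Theorems~\ref{ess} and~\ref{count}, the least number of punctures of an essential sphere is both $n+1$ and $n'+1$. Put the image of the collection in normal position. By Theorem~\ref{count} it consists of disjoint vertical spheres, in the original order or its reverse.

No two consecutive ones are parallel. Indeed, the cover of a slab has a simple boundary curve which is a proper power, and the cover of a product has none. So $K$ has at least as many boxes between $V_L$ and $V_R$ as $K'$ has. By symmetry the two numbers are equal, and the claims follow.
\end{proof}

Let $h_i$ denote the half twist of $V$ about $\alpha_i$. For $n\ge5$, an arc between two punctures of $V$ is determined up to isotopy by its preimage in $\widetilde V$. This follows from the Birman--Hilden theorem \cite[Theorem~9.2]{FaM}, since the half twist about the arc lifts to the Dehn twist about its preimage. For $n=3$, the arc is determined up to replacing it by the disjoint arc joining the other two punctures.

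\begin{lemma}\label{slab}
Suppose that $\varphi$ maps a slab $W'$, with a box of coefficient $a'$ in row $i'$, to a slab $W$ with a box of coefficient $a$ in row $i$. Let $f$ and $g$ be the mapping classes of $V$ induced on the left and right spheres. Then
\[
f(\alpha_{i'})=g(\alpha_{i'})=\alpha_i,\qquad g=fh_{i'}^{\,e},\qquad |e|=|1/a-1/a'|
\]
for some integer $e$. In particular, either $e=0$ and $a=a'$, or $e=\pm1$ and $a=-a'=\pm2$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{roots} when $n\ge5$. When $n=3$ we must also know that $\varphi$ preserves the pair of strands through the box. If $a$ is even, these are the only strands with both ends on one sphere. If $a$ is odd, we argue as in \cite{LMPP}: they are the only pair which closes up, by an arc on each sphere, to a non-trivial knot.

Thus $gf^{-1}$ preserves $\alpha_i$, and it fixes the other punctures. Let $V_0$ be the punctured surface outside a neighbourhood of $\alpha_i$, and let $\gamma\subset V_0$ be a non-peripheral simple closed curve. The two copies of $f^{-1}\gamma$ cobound an annulus in $W'\smallsetminus K'$. So $\gamma$ and $gf^{-1}\gamma$ are homotopic in $W\smallsetminus K$.

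The group $\pi_1(W\smallsetminus K)$ is an amalgam of $\pi_1V_0$ and the group of the box along $\partial V_0$. So these two curves are already homotopic in $V_0$. A pure mapping class of a punctured sphere which fixes every curve is trivial. Hence $g=h_i^ef=fh_{i'}^e$ for some $e$.

The cover $\widetilde W$ is obtained from $\widetilde V\times I$ by surgery on $\tilde\alpha_i$, with slope $\pm a$ relative to the surface framing. So it identifies the first rational homology groups of its two ends by
\[
u\longmapsto u+\tfrac1a\langle u,\tilde\alpha_i\rangle\,\tilde\alpha_i ,
\]
for a fixed choice of sign of the intersection form. A lift of $h_i^{e}$ acts by the same formula with $\pm e$ in place of $1/a$. Lifts are unique up to the factor $-1$, and all these maps are unipotent. Comparing $\widetilde W'$ with $\widetilde W$ therefore gives $1/a=1/a'\pm e$.
\end{proof}

\begin{proposition}\label{middle}
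After rotating $K$ and isotoping $\varphi$, we have $a_{i,j}=a'_{i,j}$ for $3\le j\le 2m-3$. Moreover, $\varphi$ maps $B_L'$ to $B_L$ and $B_R'$ to $B_R$, and is the identity on their boundaries.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{chain} to a collection which crosses the boxes of $K'$ column by column. For $2\le j\le 2m-3$, let $f_j$ be the mapping class induced on the sphere between columns $j$ and $j+1$. By Lemma~\ref{slab},
\[
f_j=f_{j-1}\prod_i h_i^{e_{i,j}},\qquad |e_{i,j}|\le1,
\]
where $i$ runs over the rows of the boxes in column $j$. The arcs $\alpha_i$ of these rows are disjoint, so both $f_{j-1}$ and $f_j$ send each of them to a standard arc.

The standard arcs cut $V$ into a disk. So a mapping class which sends all of them to standard arcs is either the identity or the class $\rho$ induced by rotation about the horizontal axis.

Let $m=3$. Then all $e_{i,3}$ vanish, so $f_2=f_3$. This class sends the even-numbered arcs to standard arcs. By Lemma~\ref{roots} for $B_L$, it does the same for the odd-numbered arcs. After a rotation, $f_2=f_3=1$.

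Let $m\ge4$. Then $f_j\in\{1,\rho\}$ for $3\le j\le2m-4$, and after a rotation $f_3=1$. If $f_{j-1}=1$, then $f_j$ moves each puncture by at most one place, so $f_j\ne\rho$. Hence $f_3=\dots=f_{2m-4}=1$.

Suppose that $f_2\ne1$, so that $e_{i,3}=\pm1$ for some even $i$. Then $f_2$ sends $q_{i-1}$ to $q_i$, and sends $q_{i-2}$ to $q_{i-2}$ or $q_{i-3}$. So $f_2(\alpha_{i-1})$ is not a standard arc, and Lemma~\ref{roots} for $B_L$ forces $|a'_{i-1,2}|=2$. The same argument for $\varphi^{-1}$ and $\alpha_{i+1}$ gives $|a_{i+1,2}|=2$. Hence a strand of $B_L'$ joins $q_{i-2}$ to $q_{i-1}$, and a strand of $B_L$ joins $q_i$ to $q_{i+1}$. The map $\varphi$ takes the first strand to the second, so $f_2(q_{i-2})=q_{i+1}$, a contradiction. Thus $f_2=1$, and likewise $f_{2m-3}=1$.

In all cases every $f_j$ is trivial, so every $e_{i,j}$ is zero. By Lemma~\ref{slab}, the two collections cross the same rows in the same order, and corresponding boxes have the same coefficient.
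\end{proof}

\section{The outer columns}\label{s:ends}

\begin{proposition}\label{ends}
Suppose that the tangles in $B_L'$ and $B_L$ are homeomorphic by a map which is the identity on the boundary. Then the first two columns of $K'$ and $K$ agree up to corner moves.
\end{proposition}

\begin{proof}
Put $N=(n+1)/2$, $a_k=a_{2k-1,2}$ and $b_k=a_{2k,1}$. A rational Fox colouring of the tangle is a homomorphism from its group which sends each meridian to a reflection of $\mathbb Q$; the colours are the centres of these reflections. So the set of vectors $(c_0,\dots,c_n)$ of colours at $q_0,\dots,q_n$ is the same for the two tangles.

Across a box with coefficient $a$, colours $(u,u+d)$ at the top become $(u+ad,u+d+ad)$ at the bottom. The opposite crossing convention negates all coefficients and does not affect the argument.

Put $t_k=c_{2k-1}-c_{2k-2}$ and $T_k=t_1+\dots+t_k$. The two left colours of box $(2k-1,2)$ are its right colours minus $t_k/a_k$. The two strands entering box $(2k,1)$ differ in colour by $T_k$. So a vector extends to a colouring exactly when $T_N=0$ and
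\[
c_{2k}-c_{2k-1}=\frac{T_{k-1}}{a_k}+\Big(b_k-\frac1{a_k}-\frac1{a_{k+1}}\Big)T_k+\frac{T_{k+1}}{a_{k+1}}\qquad(1\le k<N),
\]
where $T_0=0$. The numbers $T_1,\dots,T_{N-1}$ are arbitrary, so their coefficients in these equations are the same for $K$ and $K'$.

If $N\ge3$, this determines $a_2,\dots,a_{N-1}$ and $b_2,\dots,b_{N-2}$, and also $b_1-1/a_1$ and $b_{N-1}-1/a_N$. For integers with $|a|,|a'|\ge2$, the equation $b-1/a=b'-1/a'$ says that $(a,b)$ and $(a',b')$ are equal or differ by a corner move.

If $N=2$, it determines $b_1-1/a_1-1/a_2$. Close both tangles in the same way to Montesinos links, by adding two rational tangles whose denominators are distinct and larger than all $|a_k|$ and $|a'_k|$. A Montesinos link with four non-integral tangles determines the sequence of their fractions modulo $1$, up to cyclic permutation and reversal. This is Bonahon's classification; see \cite[Chapter~12]{BZ}. The added tangles fix the order, so $1/a_k\equiv1/a_k'\pmod 1$ for $k=1,2$. After corner moves we have $a_k=a_k'$, and then $b_1=b_1'$.
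\end{proof}

\section{Proof of the main result, applications to braids}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Rotations and corner moves preserve the link. Conversely, suppose that $K$ and $K'$ represent the same link. By Proposition~\ref{chain} they have the same width and height. By Proposition~\ref{middle}, after rotations they agree in columns $3,\dots,2m-3$, and Proposition~\ref{ends} applies on both the left and the right. So the remaining four columns agree up to corner moves.
\end{proof}

Multiplying a braid on either side by an element of Hilden's subgroup \cite{Hil} does not change its plat closure. So the application to double cosets in \cite{LMPP} extends as follows.

\begin{corollary}
Let $w$ and $w'$ be the braid words of two plats as in Theorem~\ref{main}. If they lie in the same double coset of Hilden's subgroup, then they are related by rotations and corner moves. If one of them is $3$-highly twisted, then they are related by rotations alone.\qed
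\end{corollary}

\end{document}
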